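\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\pgot}{\mathfrak{p}}
\newcommand{\qgot}{\mathfrak{q}}
\newcommand{\Rgot}{\mathfrak{R}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Chol}{\mathcal{C}_{\rm hol}}
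\newcommand{\chol}{\mathcal{C}^{\rho}_{\rm hol}}
\newcommand{\Cholp}{\mathcal{C}'_{\rm hol}}
\newcommand{\cholp}{\mathcal{C}^{\prime\rho}_{\rm hol}}
\newcommand{\Ghol}{\widehat{G}_{\rm hol}}
\newcommand{\Gholp}{\widehat{G}'_{\rm hol}}
\newcommand{\qfor}{\mathcal{Q}^{-\infty}}

\begin{document}

\title[Holomorphic discrete series and a symplectic cut]
{Quantization commutes with reduction for holomorphic discrete series:
a proof by one symplectic cut}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Paradan's theorem that the multiplicities of a
holomorphic discrete series representation, restricted to a reductive subgroup,
are the Riemann-Roch numbers of reduced coadjoint orbits. Index theory is used
on compact manifolds only.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

According to Kirillov's orbit method \cite{Kirillov}, branching laws should be
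visible on coadjoint orbits. Take Lie groups $G'\subset G$ and irreducible
unitary representations attached to orbits $\Ocal'\subset(\ggot')^*$ and
$\Ocal\subset\ggot^*$. The number of times the first occurs in the second ought
to be governed by the symplectic quotient
\begin{equation}\label{eq:quotient}
\{\xi\in\Ocal\ \vert\ \xi\vert_{\ggot'}\in\Ocal'\}/G'.
\end{equation}

For compact groups the multiplicity is the Riemann-Roch number of
(\ref{eq:quotient}). This is an instance of the conjecture of Guillemin and
Sternberg \cite{GS}, settled by Meinrenken \cite{Meinrenken} and, for singular
quotients, by Meinrenken and Sjamaar \cite{MS}. A \emph{formal} quantization of
non-compact manifolds with proper moment map was then developed by Weitsman,
Paradan, and Ma and Zhang \cite{Weitsman,Par09,Par11,MZ}.

Paradan \cite{Par15} proved the same rule for holomorphic discrete series, where
both groups may be non-compact. His proof combines the admissibility results of
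Kobayashi and Duflo-Vargas \cite{Kobayashi,DV}, the functoriality of formal
quantization \cite{Par09}, its expression as a transversally elliptic index
\cite{MZ,Par11}, and computations of such indices \cite{Par03,Par15}. He later
obtained a $\mathrm{spin}^c$ multiplicity formula for admissible restrictions of
general discrete series \cite{Par19}, again by means of transversally elliptic
symbols.

Our aim is to prove the theorem of \cite{Par15} without any of these tools.
Apart from textbook material, we rely on Harish-Chandra's construction of the
representations, and on two theorems about \emph{compact} manifolds: the fixed
point formula and the theorem of Meinrenken-Sjamaar. The argument runs as
follows.

Let $z$ be a central element of $\kgot$ such that $\ad(z)$ is a complex
structure on $\pgot$, let $G'\subset G$ be a connected reductive subgroup with
$z\in\ggot'$, and let $V^G_\lambda$, $\lambda\in\Ghol(z)$, be a holomorphic
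discrete series representation. In Section \ref{sec:orbits} we derive all the
geometry that we need from one inequality, which we read off from the weights of
$V^G_\lambda$.

\medskip

{\bf Lemma A}\ \emph{There is a constant $c>0$ such that
$\langle\xi,[X,[X,z]]\rangle\geq c\|X\|^2$ for all $\xi\in G\cdot\lambda$ and
all $X\in\pgot$.}

\medskip

It implies that $Y=\{\xi\in G\cdot\lambda\ \vert\ \xi\vert_{\pgot'}=0\}$ is a
symplectic submanifold, whose reductions by the compact group $K'$ are the spaces
(\ref{eq:quotient}). It also implies that the Hamiltonian of $z$ is proper, and
that $z$ generates a circle action which is \emph{free} outside the set
$K\cdot\lambda$ where this Hamiltonian is minimal.

Section \ref{sec:QR} compares the two sides. By a formula of Jakobsen and Vergne
\cite{JV}, of which we include a proof, the branching law is given by the
$K'$-module $V^K_\lambda\otimes S^\bullet(\pgot/\pgot')$. The same module appears
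on the geometric side.

\medskip

{\bf Theorem B}\ \emph{The formal quantization of the Hamiltonian $K'$-manifold
$Y$ is $V^K_\lambda\vert_{K'}\otimes S^\bullet(\pgot/\pgot')$.}

\medskip

Together these give the main theorem of \cite{Par15}, which is called Theorem C
there as well. No regularity is assumed of $\lambda$, of $\mu$, or of the reduced
space.

\medskip

{\bf Theorem C}\ (Paradan)\ \emph{For every $\lambda\in\Ghol(z)$ we have
$$
V^G_\lambda\vert_{G'}=\qfor_{G'}(G\cdot\lambda).
$$
That is, $V^G_\lambda\vert_{G'}$ is a Hilbert sum of representations
$V^{G'}_\mu$, $\mu\in\Gholp(z)$, and $V^{G'}_\mu$ occurs with the finite
multiplicity $\Qcal\big((G\cdot\lambda)_{\mu,G'}\big)$.}

\medskip

Section \ref{sec:cut} contains the proof of Theorem B. We cut $Y$ at a high
level of the Hamiltonian of $z$. Freeness makes the result a smooth compact
manifold, and its circle action has two fixed pieces. The bottom one contributes
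$V^K_\lambda\otimes S^\bullet(\pgot/\pgot')$, and the top one contributes only in
high degree.

\medskip

Several ideas are borrowed. The slice $Y$ goes back to Weinstein
\cite{Weinstein}. That Theorem C comes down to Theorem B, given the
Jakobsen-Vergne formula, is pointed out in \cite[\S 3.8]{Par15}, where Theorem B
is obtained from the non-compact index theory mentioned above. Symplectic cutting
is due to Lerman \cite{Lerman}. It was combined with a series expansion of the
fixed point formula by Duistermaat, Guillemin, Meinrenken and Wu \cite{DGMW} (see
also \cite{Metzler}), and applied to formal quantization in
\cite{Weitsman,Par09}. Prato and Wu \cite{PW} used a proper component of the
moment map to compute Duistermaat-Heckman measures of holomorphic orbits. The
realization of $G\cdot\lambda$ by expectation values, used for Lemma A, is
classical in the theory of coherent states \cite{Neeb}. What is new here is the
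way these ideas are put together, which reduces Theorem C directly to the compact
case. The auxiliary and further results of \cite{Par15} on arbitrary proper
Hamiltonian $G$-manifolds are neither used nor reproved.

\bigskip

{\bf Notations.}\ Throughout, $G$ is a connected real reductive Lie group in the
sense of \cite{Knapp}, with Cartan involution $\Theta$ and Cartan decompositions
$\ggot=\kgot\oplus\pgot$ and $G=\exp(\pgot)K$. An invariant form $b$ gives the
scalar product $(X,X')=-b(X,\Theta X')$, for which $\ad(X)$ is skew if
$X\in\kgot$ and symmetric if $X\in\pgot$. We fix $z$ in the center of $\kgot$
with $\ad(z)^2=-1$ on $\pgot$. The eigenspaces $\pgot^\pm\subset\pgot_\Cbb$ of
$\ad(z)$ for the eigenvalues $\pm i$ are abelian subalgebras.

The subgroup $G'$ is closed, connected, reductive and $\Theta$-stable, and
$z\in\ggot'$. So $(G',z)$ satisfies the same hypotheses as $(G,z)$, and objects
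attached to it carry a prime. We choose maximal tori $T'\subset T$ of
$K'\subset K$. As $z\in\tgot$, the algebra $\tgot$ is a Cartan subalgebra of
$\ggot$. Extending linear forms by zero on orthogonal complements, we have
$\tgot^*\subset\kgot^*\subset\ggot^*$, and $\tgot^*$ is the set of $T$-fixed
points of $\ggot^*$. We write $\qgot$ for the complex $K'$-module
$(\pgot/\pgot',\ad(z))\simeq\pgot^+/\pgot'^+$.

A weight $\nu\in\tgot^*$ stands for the character with differential $i\nu$. The
set of dominant weights of $K$ is $\wedge^*_+$, and $V^K_\nu$ is the irreducible
representation with highest weight $\nu$. Finally $[V:V']$ is the multiplicity of
$V$ in $V'$.

\section{Hamiltonian actions on holomorphic orbits}\label{sec:orbits}

\subsection{The holomorphic cone}

Let $\Rgot_n(z)$ be the set of weights of $T$ on $\pgot^+$, and let $2\rho_n$ be
their sum. Put
$$
\Chol=\{\nu\in\tgot^*\ \vert\ (\nu,\beta)\geq 0,\ \forall\beta\in\Rgot_n(z)\},
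\qquad \chol=2\rho_n+\Chol .
$$
Both sets are closed, convex and invariant under the Weyl group of $K$. The space
$\pgot$ is the orthogonal sum of the real root planes $\pgot_\beta$,
$\beta\in\Rgot_n(z)$, and we write $X=\sum X_\beta$ accordingly.

\begin{lem}\label{lem:cone}
\begin{enumerate}
\item[a)] $\Rgot_n(z)\subset\Chol$.
\item[b)] For $\nu\in\tgot^*$ and $X\in\pgot$ we have
$\langle\nu,[X,[X,z]]\rangle=\sum_\beta(\nu,\beta)\|X_\beta\|^2$.
\item[c)] Restriction to $\tgot'$ sends $\chol$ into $\cholp$.
\end{enumerate}
\end{lem}

\begin{proof}
a) If $\beta,\beta'\in\Rgot_n(z)$, then $\langle\beta+\beta',z\rangle=2$. So
$\beta+\beta'$ is neither a root nor zero, whence $(\beta,\beta')\geq0$.

b) Let $\tilde\nu\in\tgot$ correspond to $\nu$ under the scalar product. Since
$\ad(X)$ is symmetric, the left hand side is $([\tilde\nu,X],[z,X])$. On
$\pgot_\beta$ we have $\ad(\tilde\nu)=(\nu,\beta)\ad(z)$, and $\ad(z)$ is an
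isometry of $\pgot$.

c) By b), $\nu\in\Chol$ if and only if $\langle\nu,[X,[X,z]]\rangle\geq0$ for all
$X\in\pgot$, and likewise for $G'$. The form $\nu\vert_{\ggot'}$ is $T'$-fixed,
so it is the element $\nu\vert_{\tgot'}$ of $(\tgot')^*$. Hence restriction sends
$\Chol$ into $\Cholp$. Next, $2\rho_n\vert_{\tgot'}-2\rho'_n$ is the sum of the
weights of $T'$ on $\qgot$. These are restrictions of elements of $\Rgot_n(z)$,
so they lie in $\Cholp$ by a).
\end{proof}

\subsection{A convexity inequality}

The holomorphic discrete series is indexed by $\Ghol(z)=\wedge^*_+\cap\chol$.

\begin{theo}[Harish-Chandra \cite{HC}]\label{theo:HC}
Let $\lambda\in\Ghol(z)$, and let $\pgot^-$ act by zero on $V^K_\lambda$. The
$(\ggot,K)$-module
$$
\Vcal_\lambda=U(\ggot_\Cbb)\otimes_{U(\kgot_\Cbb\oplus\pgot^-)}V^K_\lambda
\simeq S^\bullet(\pgot^+)\otimes V^K_\lambda
$$
is irreducible, and it is the module of $K$-finite vectors of an irreducible
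unitary representation $V^G_\lambda$.
\end{theo}

From now on we fix $\lambda\in\Ghol(z)$ and put $\Ocal=G\cdot\lambda$. The
weights of $V^K_\lambda$ lie in the convex hull of the Weyl orbit of $\lambda$,
hence in $\chol$. With Lemma \ref{lem:cone} a) this shows that
\begin{equation}\label{eq:weights}
\hbox{every weight of $T$ on $\Vcal_\lambda$ lies in $\chol$.}
\end{equation}
The next statement contains Lemma A.

\begin{lem}\label{lem:convex}
There is a constant $c>0$ such that every $\xi\in\Ocal$ satisfies
$\xi\vert_\tgot\in\chol$ and
\begin{equation}\label{eq:convex}
\langle\xi,[X,[X,z]]\rangle\geq c\|X\|^2,\qquad\forall X\in\pgot .
\end{equation}
\end{lem}

\begin{proof}
Let $v$ be a unit highest weight vector of $V^K_\lambda\subset\Vcal_\lambda$, and
let $(\cdot\vert\cdot)$ be the Hermitian product of $V^G_\lambda$. Root vectors
change the weight, so $(Av\vert v)=i\langle\lambda,A\rangle$ for all $A\in\ggot$.
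If $\xi=g\cdot\lambda$, the smooth unit vector $u=gv$ therefore satisfies
$(Au\vert u)=i\langle\xi,A\rangle$. Decompose $u=\sum u_\nu$ into weight vectors
and take $A\in\tgot$. We get
$$
\xi\vert_\tgot=\sum_\nu\|u_\nu\|^2\,\nu,\qquad \sum_\nu\|u_\nu\|^2=1 .
$$
By (\ref{eq:weights}), this point belongs to the closed convex set $\chol$.

The inequality (\ref{eq:convex}) involves only $\xi\vert_\kgot$, and is unchanged
when $K$ acts on the pair $(\xi,X)$. So we may suppose that $\xi\vert_\kgot$ is
an element $\nu$ of $\tgot^*$. We have just seen that $\nu\in\chol$, so
$(\nu,\beta)\geq(2\rho_n,\beta)\geq\|\beta\|^2$ for $\beta\in\Rgot_n(z)$ by Lemma
\ref{lem:cone} a). Lemma \ref{lem:cone} b) now gives (\ref{eq:convex}) with
$c=\min\|\beta\|^2$.
\end{proof}

\subsection{The slice $Y$}

Our sign conventions are those of \cite{Par15}. On a Hamiltonian manifold
$(M,\Omega,\Phi)$ we put $X_M(m)=\frac{d}{ds}e^{-sX}m\vert_{s=0}$, and
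$\iota(X_M)\Omega=-d\langle\Phi,X\rangle$. The orbit $\Ocal$ carries the form
$\Omega(X_\Ocal,X'_\Ocal)\vert_\xi=\langle\xi,[X,X']\rangle$, and the moment map
of $G'$ is $\Phi^{G'}(\xi)=\xi\vert_{\ggot'}$. Set
$$
F=K\cdot\lambda,\qquad h(\xi)=\langle\xi-\lambda,z\rangle,\qquad
Y=\{\xi\in\Ocal\ \vert\ \xi\vert_{\pgot'}=0\}.
$$
Note that $F\subset Y$, and that $Y$ is closed in $\Ocal$ and $K'$-invariant.

\begin{prop}\label{prop:h}
$\bullet$ The function $h:\Ocal\to\Rbb$ is proper and non-negative, and
$h^{-1}(0)=F$. The stabilizer $G_\lambda$ is contained in $K$.

$\bullet$ The group $\exp(\Rbb z)$ acts on $\Ocal$ through $S^1=\Rbb/2\pi\Zbb$.
This circle fixes $F$ pointwise and acts freely on $\Ocal\setminus F$.
\end{prop}

\begin{proof}
Every point of $\Ocal$ has the form $e^X\eta$ with $X\in\pgot$ and $\eta\in F$.
The function $f(s)=h(e^{sX}\eta)$ satisfies $f(0)=0$ and
$f'(0)=-\langle\eta,[X,z]\rangle=0$. By (\ref{eq:convex}),
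$f''(s)=\langle e^{sX}\eta,[X,[X,z]]\rangle\geq c\|X\|^2$. Therefore
$$
h(e^X\eta)\geq \frac{c}{2}\|X\|^2 .
$$
This proves the assertions on $h$. It also shows that $e^Xk\cdot\lambda=\lambda$
forces $X=0$, so $G_\lambda\subset K$. Consequently
\begin{equation}\label{eq:polar}
\pgot\times F\longrightarrow\Ocal,\qquad (X,\eta)\longmapsto e^X\eta
\end{equation}
is a $K$-equivariant diffeomorphism. The element $\exp(\theta z)$ acts trivially
on $F$, and by $\cos\theta+\sin\theta\,\ad(z)$ on $\pgot$. The second point
follows.
\end{proof}

\begin{prop}\label{prop:slice}
\begin{enumerate}
\item[a)] $Y$ is a symplectic submanifold of $\Ocal$. The action of $K'$ on it
has the proper moment map $\Phi_Y=\Phi^{G'}\vert_Y$.
\item[b)] As a real $K'$-equivariant bundle, the normal bundle of $F$ in $Y$ is
$F\times(\pgot/\pgot')$.
\item[c)] The map $\Phi^{G'}$ is proper and takes its values in $G'\cdot\cholp$.
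\item[d)] For $\mu\in\Gholp(z)$, the reduced space
$\Ocal_{\mu,G'}=(\Phi^{G'})^{-1}(G'\cdot\mu)/G'$ is equal to
$Y_{\mu,K'}=\Phi_Y^{-1}(K'\cdot\mu)/K'$.
\end{enumerate}
\end{prop}

\begin{proof}
Both moment maps are proper because $h$ is.

a) Let $\xi\in Y$. If $X\in\pgot'$ is non-zero, then $X'=[X,z]$ lies in $\pgot'$,
and $\Omega(X_\Ocal,X'_\Ocal)\vert_\xi>0$ by (\ref{eq:convex}). So
$X\mapsto X_\Ocal(\xi)$ embeds $\pgot'$ as a symplectic subspace $\pgot'\cdot\xi$
of $\T_\xi\Ocal$. By the moment map equation, the differential at $\xi$ of the
restriction map $\Ocal\to(\pgot')^*$ is then onto, and its kernel is the
symplectic orthogonal of $\pgot'\cdot\xi$. Thus $Y$ is a symplectic submanifold
and $\T_\xi\Ocal=\T_\xi Y\oplus\pgot'\cdot\xi$.

b) For $\eta\in F$, (\ref{eq:polar}) gives
$\T_\eta\Ocal=\T_\eta F\oplus\pgot\cdot\eta$. Hence
$$
\T_\eta Y/\T_\eta F\simeq\T_\eta\Ocal/(\T_\eta F\oplus\pgot'\cdot\eta)
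\simeq\pgot/\pgot',
$$
and these isomorphisms are compatible with the action of $K'$.

c) The $G'$-orbits in $\Ocal$ are closed, since $G'$ is closed and $G_\lambda$ is
compact. So $h$ attains a minimum on each of them. At such a point $\xi$ we have
$\langle\xi,[X,z]\rangle=0$ for all $X\in\pgot'$, which means that $\xi\in Y$.
After moving $\xi$ by $K'$ we have $\Phi^{G'}(\xi)\in(\tgot')^*$. Then
$\Phi^{G'}(\xi)=(\xi\vert_\tgot)\vert_{\tgot'}$ lies in $\cholp$, by Lemmas
\ref{lem:convex} and \ref{lem:cone} c).

d) As $\mu$ vanishes on $\pgot'$, we have $(\Phi^{G'})^{-1}(\mu)=\Phi_Y^{-1}(\mu)$.
Proposition \ref{prop:h}, applied to $(G',\mu)$, gives $G'_\mu=K'_\mu$. So the two
spaces are quotients of the same fiber by the same group.
\end{proof}

\section{Quantization and reduction}\label{sec:QR}

\subsection{Formal geometric quantization}

Let $(M,\Omega,\Phi)$ be a Hamiltonian $K'$-manifold. A prequantum line bundle is
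an equivariant Hermitian line bundle $L$ with an invariant Hermitian connection
such that $\nabla^2=-i\Omega$ and $\Lcal(X)-\nabla_{X_M}=i\langle\Phi,X\rangle$.
In particular, at a point fixed by a torus, the weight of $L$ is given by the
moment map.

If $M$ is compact and $E\to M$ is an equivariant complex vector bundle, we denote
by $\RR^{K'}(M,E)\in R(K')$ the index of the Dolbeault-Dirac operator with
coefficients in $E$, for any invariant almost complex structure compatible with
$\Omega$.

Suppose only that $\Phi$ is proper, and let $\mu$ be a dominant weight. Meinrenken
and Sjamaar attach an integer $\Qcal(M_{\mu,K'})$ to the compact space
$M_{\mu,K'}=\Phi^{-1}(K'\cdot\mu)/K'$; see \cite[\S\S 2.2 and 2.4]{MS}. When $\mu$
is a regular value, it is the Riemann-Roch number of this orbifold with
coefficients in $(L\vert_{\Phi^{-1}(\mu)}\otimes\Cbb_{-\mu})/K'_\mu$. In general
it is the Riemann-Roch number of a partial desingularization, and it is zero if
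the space is empty. The construction takes place in an arbitrarily small
invariant neighbourhood of $\Phi^{-1}(K'\cdot\mu)$. So it is \emph{local}: the
number $\Qcal(M_{\mu,K'})$ depends only on the restriction of $(\Omega,\Phi,L)$ to
such a neighbourhood.

\begin{theo}[Meinrenken-Sjamaar {\cite[Corollary 2.11]{MS}}]\label{theo:MS}
If $M$ is compact, then $\Qcal(M_{\mu,K'})=[V^{K'}_\mu:\RR^{K'}(M,L)]$ for every
dominant weight $\mu$.
\end{theo}

The orbit $\Ocal$ is prequantized by $L=G\times_{K_\lambda}\Cbb_\lambda$, and the
restriction of $L$ prequantizes $Y$. In view of Proposition \ref{prop:slice}, we
can make the same definitions as in \cite[\S\S 3.3 and 3.7]{Par15}.

\begin{defi}\label{def:formal}
For $\mu\in\Gholp(z)$ we put $\Qcal(\Ocal_{\mu,G'})=\Qcal(Y_{\mu,K'})$. The formal
geometric quantizations of $Y$ and $\Ocal$ are the formal sums
$$
\qfor_{K'}(Y)=\sum_{\mu\in\widehat{K'}}\Qcal(Y_{\mu,K'})\,V^{K'}_\mu,\qquad
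\qfor_{G'}(\Ocal)=\sum_{\mu\in\Gholp(z)}\Qcal(\Ocal_{\mu,G'})\,V^{G'}_\mu .
$$
\end{defi}

\subsection{The formula of Jakobsen and Vergne}

We prove the result of \cite{JV} by the usual lowest weight argument, which gives
the discreteness of the restriction at the same time.

\begin{theo}[Jakobsen-Vergne]\label{theo:JV}
The restriction $V^G_\lambda\vert_{G'}$ is a Hilbert sum of representations
$V^{G'}_\mu$ with $\mu\in\Gholp(z)$. The multiplicity of $V^{G'}_\mu$ is finite
and equal to $[V^{K'}_\mu:V^K_\lambda\vert_{K'}\otimes S^\bullet(\qgot)]$.
\end{theo}

\begin{proof}
The homogeneous components $S^n(\pgot^+)\otimes V^K_\lambda$ of $\Vcal_\lambda$
are the eigenspaces of $z$. They are finite dimensional and mutually orthogonal.
Let $\Wcal$ be the orthogonal complement of the graded subspace
$\pgot'^+\Vcal_\lambda$ in $\Vcal_\lambda$. Then
$$
\Wcal\simeq\Vcal_\lambda/\pgot'^+\Vcal_\lambda\simeq
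V^K_\lambda\vert_{K'}\otimes S^\bullet(\qgot)
$$
as $K'$-modules. Induction on the degree gives
$\Vcal_\lambda=S^\bullet(\pgot'^+)\Wcal$. Moreover $\pgot'^-\Wcal=0$, because the
adjoint of $Z\in\pgot'^-$ is $-\overline{Z}\in\pgot'^+$.

Write $\Wcal$ as an orthogonal sum of irreducible $K'$-modules
$W_j\simeq V^{K'}_{\mu_j}$. The value $\langle\mu_j,z\rangle$ determines the
degree of $W_j$, so each highest weight occurs finitely many times. By
(\ref{eq:weights}) and Lemma \ref{lem:cone} c), we have $\mu_j\in\Gholp(z)$. The
$(\ggot',K')$-module
$$
U_j=U(\ggot'_\Cbb)W_j=S^\bullet(\pgot'^+)W_j
$$
is a non-zero quotient of the module $\Vcal'_{\mu_j}$ of Theorem \ref{theo:HC}.
The latter is irreducible, so $U_j\simeq\Vcal'_{\mu_j}$.

For $k\neq j$, the space $U_j\subset W_j+\pgot'^+\Vcal_\lambda$ is orthogonal to
$W_k$. Being $\ggot'$-stable, it is orthogonal to $U_k$. Hence $\Vcal_\lambda$ is
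the orthogonal sum of the $U_j$. Since $K$-finite vectors are analytic, the
closure of $U_j$ is $G'$-stable. Its $K'$-finite vectors are finite sums of
eigenvectors of $z$, so they form $U_j$. This closure is thus a unitary
representation with the same Harish-Chandra module as $V^{G'}_{\mu_j}$, and the
two are unitarily equivalent.
\end{proof}

\subsection{The multiplicity theorem}

Here is Theorem B. Its proof occupies Section \ref{sec:cut}.

\begin{theo}\label{theo:Y}
For every dominant weight $\mu$ of $K'$ we have
$$
\Qcal(Y_{\mu,K'})=[V^{K'}_\mu:V^K_\lambda\vert_{K'}\otimes S^\bullet(\qgot)].
$$
\end{theo}

\begin{proof}[Proof of Theorem C]
By Theorem \ref{theo:JV}, $V^G_\lambda\vert_{G'}$ is a Hilbert sum of the
$V^{G'}_\mu$, $\mu\in\Gholp(z)$, with finite multiplicities. Theorems
\ref{theo:JV} and \ref{theo:Y} and Definition \ref{def:formal} give in turn
$$
[V^{G'}_\mu:V^G_\lambda\vert_{G'}]
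=[V^{K'}_\mu:V^K_\lambda\vert_{K'}\otimes S^\bullet(\qgot)]
=\Qcal(Y_{\mu,K'})=\Qcal(\Ocal_{\mu,G'}).\qedhere
$$
\end{proof}

\begin{rem}
When $G$ is compact, Theorem C is Theorem \ref{theo:MS} for the $K'$-manifold
$K\cdot\lambda$. Some form of the compact theorem is therefore part of any proof.
\end{rem}

\section{Symplectic cutting}\label{sec:cut}

\subsection{The fixed point formula}

Let $M$ be a compact Hamiltonian $K'\times S^1$-manifold with an invariant
compatible almost complex structure, and let $E\to M$ be an equivariant line
bundle. Write $t=e^{i\theta}$ for the standard character of $S^1$, so that
$R(K'\times S^1)=R(K')[t,t^{-1}]$. The normal bundle of a component $\Xcal$ of
$M^{S^1}$ splits as $\Ncal=\Ncal^+\oplus\Ncal^-$ according to the sign of the
weights of $S^1$. Let $r_\Xcal$ be the rank of $\Ncal^+$.

\begin{theo}[Atiyah-Segal-Singer \cite{ASe,ASi}]\label{theo:fixed}
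In the ring of formal Laurent series $R(K')((t))$, the character
$\RR^{K'\times S^1}(M,E)$ is equal to
$$
\sum_\Xcal(-1)^{r_\Xcal}\,\RR^{K'\times S^1}\Big(\Xcal,\,
E\otimes\det(\Ncal^+)\otimes S^\bullet\big(\Ncal^+\oplus(\Ncal^-)^*\big)\Big).
$$
\end{theo}

This is the usual Lefschetz formula at $(k,t)$, for $k\in K'$ and generic $t$. The
term of $\Xcal$ is the index of $E/\sum_j(-1)^j\wedge^j\Ncal^*$, a rational
function of $t$, and we have expanded it at $t=0$ as in \cite{DGMW,Metzler}: a
factor $(1-x^{-1})^{-1}$ becomes $\sum_{j\geq0}x^{-j}$ if the normal character
$x$ has negative weight, and $-\sum_{j\geq1}x^{j}$ if it has positive weight.

We will use two consequences.

$\bullet$ If $S^1$ acts on $E\vert_\Xcal$ by $t^N$, the term of $\Xcal$ lies in
$t^NR(K')[[t]]$.

$\bullet$ If the moment map of $S^1$ is minimal on $\Xcal$, the term of $\Xcal$ is
the Riemann-Roch character of $E\otimes S^\bullet(\Ncal^*)$. Indeed, the action
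$w\mapsto t^aw$ on $\Cbb$ has moment map $-\frac{a}{2}|w|^2$, so that $\Ncal^+=0$
at a minimum.

\subsection{Cutting the slice}

The element $\exp(2\pi z)$ acts trivially on $\ggot$. It is therefore central in
$G$, and it acts on $L$ by the scalar $e^{2\pi i\langle\lambda,z\rangle}$. So
\begin{equation}\label{eq:lift}
\theta\longmapsto e^{-i\theta\langle\lambda,z\rangle}\exp(\theta z)
\end{equation}
lifts the circle action of Proposition \ref{prop:h} to $L$. In this way $Y$
becomes a prequantized $K'\times S^1$-manifold with moment map $(\Phi_Y,h)$.

Fix an integer $N>0$. Let $S^1$ act on $\Cbb$ by $w\mapsto t^{-1}w$, with moment
map $\frac12|w|^2-N$. We prequantize $\Cbb$ by the trivial bundle with weight
$-N$ and the rotation invariant connection form $-\frac{i}{2}(x\,dy-y\,dx)$, where
$w=x+iy$. The symplectic cut \cite{Lerman} is the reduction of $Y\times\Cbb$ by
the diagonal circle:
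$$
\overline{Y}=\Big\{(\xi,w)\in Y\times\Cbb\ \Big\vert\
h(\xi)+\tfrac12|w|^2=N\Big\}\Big/S^1 .
$$
By Proposition \ref{prop:h}, the level set is compact. The circle acts freely on
it, since at each point either $w\neq0$ or $h(\xi)=N>0$. Hence $\overline{Y}$ is
a \emph{smooth compact} symplectic manifold, and the product line bundle descends
to a prequantum line bundle $\overline{L}$. The action of $K'\times S^1$ on the
factor $Y$ descends to $(\overline{Y},\overline{L})$, with moment map
$[\xi,w]\mapsto(\Phi_Y(\xi),h(\xi))$. The cut consists of two pieces.

$\bullet$ The map $\xi\mapsto[\xi,\sqrt{2(N-h(\xi))}\,]$ identifies
$\{h<N\}\subset Y$ with the open set $\{w\neq0\}$. It respects the actions and the
moment maps. It also respects the symplectic forms and the prequantum bundles,
because the connection form on $\Cbb$ vanishes along the real axis.

$\bullet$ The complement $\{w=0\}$, which may be empty, is fixed by $S^1$. There
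$h=N$, so $S^1$ acts on $\overline{L}$ by $t^N$.

\begin{prop}\label{prop:cut}
We have
$$
\RR^{K'\times S^1}(\overline{Y},\overline{L})\equiv
\sum_{j\geq0}t^j\ V^K_\lambda\vert_{K'}\otimes S^j(\qgot)
\pmod{t^NR(K')[[t]]}.
$$
\end{prop}

\begin{proof}
By Proposition \ref{prop:h}, the fixed set of $S^1$ in $\overline{Y}$ is the
disjoint union of $F$ and $\{w=0\}$. Apply Theorem \ref{theo:fixed}. The
components of $\{w=0\}$ contribute elements of $t^NR(K')[[t]]$.

On $F$ the function $h$ takes its minimum $0$. So $S^1$ acts trivially on
$L\vert_F$, and with negative weights on the normal bundle $\Ncal$. By Proposition
\ref{prop:slice} b), $\Ncal$ is the real bundle $F\times(\pgot/\pgot')$, on which
the generator $z$ of $S^1$ has square $-1$. All the weights are therefore equal to
$-1$, which says that the complex structure of $\Ncal$ is $-\ad(z)$. Thus
$\Ncal^*\simeq F\times\qgot$, with $S^1$ acting by $t$. The term of $F$ is
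$$
\sum_{j\geq0}t^j\ \RR^{K'}(F,L\vert_F)\otimes S^j(\qgot),
$$
and $\RR^K(F,L\vert_F)=V^K_\lambda$ by the Borel-Weil-Bott theorem.
\end{proof}

\subsection{Proof of Theorem \ref{theo:Y}}

Let $\mu$ be a dominant weight of $K'$. Put
$n=\langle\mu,z\rangle-\langle\lambda,z\rangle$, and cut at a level
$N>\max(n,0)$. Then
\begin{eqnarray*}
\Qcal(Y_{\mu,K'})&=&\Qcal(\overline{Y}_{\mu,K'})\qquad [1]\\
&=&[V^{K'}_\mu:\RR^{K'}(\overline{Y},\overline{L})]\qquad [2]\\
&=&[V^{K'}_\mu:V^K_\lambda\vert_{K'}\otimes S^\bullet(\qgot)].\qquad [3]
\end{eqnarray*}
In both $Y$ and $\overline{Y}$, the preimage of $K'\cdot\mu$ under the moment map
lies in $\{h=n\}$, hence in the common open set $\{h<N\}$. So $[1]$ follows from
locality. Equality $[2]$ is Theorem \ref{theo:MS}.

For $[3]$, observe that $S^1$ acts on $\overline{L}$ by the formula
(\ref{eq:lift}), and that $\exp(\theta z)$ acts on $V^{K'}_\mu$ by
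$e^{i\theta\langle\mu,z\rangle}$. Hence $V^{K'}_\mu$ can occur in the coefficient
of $t^j$ in $\RR^{K'\times S^1}(\overline{Y},\overline{L})$ only if $j=n$.
Likewise it can occur in $V^K_\lambda\vert_{K'}\otimes S^j(\qgot)$ only if $j=n$.
Since $n<N$, Proposition \ref{prop:cut} shows that the two multiplicities agree;
both vanish if $n$ is not a non-negative integer. This proves Theorem
\ref{theo:Y}, and with it Theorem C. \qed

\end{document}
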